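\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}

\title[Translation-like actions on two-dimensional hyperbolic groups]{Bourdon buildings and translation-like actions of $\Z^2$ on two-dimensional hyperbolic groups}
\author{Claude}
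\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a right-angled Bourdon building of large thickness, we construct a Lipschitz map with uniformly finite fibres from $\Z^2$ into it. The map is a lift of a moving family of curves in the hyperbolic plane, which are pinched at all scales. Then, we use it to obtain a translation-like action of $\Z^2$ on the fundamental group of a finite locally $\mathrm{CAT}(-1)$ complex of dimension two. Thus the easy direction of the geometric Gersten conjecture fails already in dimension two, and Gersten's subgroup theorem does not extend to injective Lipschitz maps. This answers a question of Kropholler and Pengitore in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Translation-like actions are a geometric substitute for subgroups. A free action of a finitely generated group $G$ on the underlying set of a finitely generated group $H$ is \emph{translation-like} if each element of $G$ moves the points of $H$ by a bounded distance. The notion is due to Whyte \cite{Why}, who proved that $H$ is non-amenable exactly when a non-abelian free group acts on it in this way. Seward \cite{Sew} showed that $\Z$ acts translation-like on every infinite finitely generated group, and Jeandel \cite{Jea} applied such actions to aperiodic subshifts. Their orbit maps are injective and Lipschitz \cite{Jia}. Hence they are \emph{regular maps} in the sense of \cite{BST}, that is, Lipschitz maps whose fibres have uniformly bounded cardinality. Coarse embeddings between finitely generated groups are regular as well.

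A hyperbolic group has no Baumslag--Solitar subgroup. The assertion that it admits no translation-like action of a Baumslag--Solitar group is known as the easy direction of the geometric Gersten conjecture (see \cite{Sew}, \cite{Coh}). Cohen \cite{Coh} disproved it, using horospheres to make $\Z^2$ act on the fundamental group of a closed hyperbolic $3$-manifold. Hume, Mackay and Tessera \cite{HMT} later showed that a Baumslag--Solitar group which maps regularly into a hyperbolic group is virtually abelian. Cohen asked which hyperbolic groups admit translation-like actions of $\Z^2$. He observed that the separation profile of \cite{BST} serves to exclude free groups and hyperbolic surface groups, and he pointed to other two-dimensional groups as undecided cases.

Dimension two is the setting of Whyte's original question, and there is a good reason to expect an obstruction in it. Gersten \cite{Ger} proved that a finitely presented subgroup of a hyperbolic group of dimension two is hyperbolic. Kropholler and Pengitore \cite{KP} extended this to finitely presented groups which embed coarsely into a hyperbolic group of geometric dimension two. In particular, no construction by a coarse embedding, such as that of a horosphere, can work there. They asked whether their theorem remains true for Lipschitz embeddings \cite[Question 6.2]{KP}.

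Our purpose is to show that it does not. We prove that \emph{$\Z^2$ acts translation-like on a torsion-free hyperbolic group of geometric dimension two}. The group has finite index in a graph product
\[
\G_q=\langle a_i\ (i\in\Z/p)\mid a_i^q=1,\ a_ia_{i+1}=a_{i+1}a_i\rangle ,
\]
where $p\ge5$ is arbitrary and $q$ is large. These are the standard uniform lattices of Bourdon's buildings \cite{Bou}. As far as we know, all earlier regular maps from $\Z^2$ into hyperbolic groups have targets of dimension at least three.

In Section~\ref{sec:labels} we recall how an element of $\G_q$ is described by a chamber of the hyperbolic plane, together with labels on the half-planes containing it. Section~\ref{sec:adm} reduces the problem to one on diffeomorphisms of the line. We regard the first coordinate of $\Z^2$ as time and send each line $\{x\}\times\Z$ to a curve in $\Hy$. Whenever the curve leaves a half-disc, we are free to change the label of that half-disc, as in the depth-first tour of a tree. Proposition~\ref{prop:lift} shows that this gives a regular map if the diffeomorphisms parametrizing the curves form what we call an admissible sequence.

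Arbitrarily long admissible sequences are constructed in Section~\ref{sec:pinch}. The difficulty is that a curve can rise only slowly, as its points have to move with bounded speed, while it must not stay long at any one height. We resolve this by interrupting each slow rise with smaller ones. The main result of the section is Theorem~\ref{thm:regular}, which gives a regular map
\[
\Z^2\longrightarrow\G_q
\]
for all large $q$. In Section~\ref{sec:actions} we spread copies of this map over a thicker building and, following Cohen, apply Whyte's theorem on bilipschitz equivalence. This yields the action in Theorem~\ref{thm:action}.

In all what follows the integer $p\geq5$ is fixed. Finitely generated groups carry left-invariant word metrics, and for $\G_q$ we use the generators $a_i^k$, $0<k<q$. The hyperbolic plane is the upper half-plane $\Hy=\{(v,t):v\in\R,\ t>0\}$. By an \emph{integer interval} we mean a finite non-empty set of consecutive integers.

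\section{Graph products and labelled chambers}\label{sec:labels}

A \textbf{word} is an expression $a_{i_1}^{k_1}\cdots a_{i_n}^{k_n}$ with $0<k_s<q$. Its factors are called \textbf{syllables}, and $i_s$ is the \textbf{index} of the $s$-th syllable. A word is \textbf{reduced} if between any two syllables of the same index $i$ there is one whose index is not in $\{i-1,i,i+1\}$. A \textbf{swap} exchanges two consecutive syllables whose indices differ by $\pm1$. We need the normal form theorem for graph products.

\begin{theorem}[\cite{Gre}]\label{thm:normal}
Every element of $\G_q$ is represented by a reduced word. Two reduced words represent the same element if and only if they differ by a sequence of swaps.
\end{theorem}

The group $\G_q$ acts properly and cocompactly on a two-dimensional $\mathrm{CAT}(-1)$ polygonal complex, its Bourdon building, and each point stabilizer is conjugate into some $\langle a_i,a_{i+1}\rangle$ (see \cite{Bou}). Consequently $\G_q$ is a non-elementary hyperbolic group, and
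\begin{equation}\label{eq:K}
K_q=\ker\big(\G_q\to(\Z/q)^p\big)
\end{equation}
is the fundamental group of a finite locally $\mathrm{CAT}(-1)$ complex of dimension two.

Let $P\subset\Hy$ be a regular right-angled $p$-gon and let $W\cong\G_2$ be the group generated by the reflections $s_i$, $i\in\Z/p$, in its sides. The translates of $P$ are the \textbf{chambers}, and the axes of the reflections in $W$ are the \textbf{walls}. By a \textbf{half-plane} we always mean a closed half-plane bounded by a wall. The length $\delta(c,c')$ of a shortest gallery between two chambers equals the number of walls separating them. We shall use two standard facts (see \cite{Dav}). First, chambers containing points at bounded distance in $\Hy$ are at bounded $\delta$-distance. Second, the Cayley graph of $W$ is the $1$-skeleton of a $\mathrm{CAT}(0)$ cube complex. Hence any three chambers have a \emph{median}, which is a chamber lying in every half-plane that contains two of them.

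Fix a base chamber $c_0=\omega_0P$. For a chamber $c=\omega P$, denote by $\cH(c)$ the set of half-planes which contain $c$ but not $c_0$. A reduced word $s_{i_1}\cdots s_{i_n}$ for $\omega_0^{-1}\omega$ describes a shortest gallery from $c_0$ to $c$. This gallery enters the members of $\cH(c)$ one at a time, in some order $D_1,\dots,D_n$.

\begin{definition}
For a function $\lambda:\cH(c)\to\{1,\dots,q-1\}$ we set
\[
[c,\lambda]=a_{i_1}^{\lambda(D_1)}\cdots a_{i_n}^{\lambda(D_n)}\in\G_q .
\]
\end{definition}

A swap of two letters exchanges the two corresponding half-planes. Thus, by Theorem~\ref{thm:normal}, $[c,\lambda]$ does not depend on the chosen gallery.

\begin{lemma}\label{lem:labels}\
\begin{enumerate}[(i)]
\item If $[c,\lambda]=[c',\lambda']$, then $c=c'$ and $\lambda=\lambda'$.
\item If $\lambda$ and $\lambda'$ agree on $\cH(c)\cap\cH(c')$, then $d([c,\lambda],[c',\lambda'])\le\delta(c,c')$.
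\end{enumerate}
\end{lemma}

\begin{proof}
The words defining $[c,\lambda]$ and $[c',\lambda']$ are reduced. In (i) they differ by swaps, and a swap changes neither the chamber nor the exponent attached to a half-plane.

For (ii), let $c''$ be the median of $c_0,c,c'$. Then $\cH(c'')=\cH(c)\cap\cH(c')$, and $c''$ lies on a shortest gallery between any two of the three chambers. Using galleries through $c''$ we get words for $[c,\lambda]$ and $[c',\lambda']$ with a common prefix, followed by $\delta(c'',c)$ and $\delta(c'',c')$ syllables respectively. The sum of these two numbers is $\delta(c,c')$.
\end{proof}

A half-plane of the form $\{(v,t):(v-o)^2+t^2\le R^2\}$ will be called a \textbf{half-disc} with centre $o$ and radius $R$. Half-discs of every size are available around every point:

\begin{lemma}\label{lem:disc}
There is a constant $A\ge2$, depending only on $p$, with the following property. For all $v\in\R$ and $h>0$ there is a half-disc of radius $R\in[2h,Ah]$ whose interior contains all the points $(v,t)$ with $0<t\le h$.
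\end{lemma}

\begin{proof}
Every geodesic ray crosses some wall transversally. For $n\geq 1$, consider the unit tangent vectors whose ray crosses a wall at a time in $(0,n)$ with angle greater than $1/n$. These sets are open, $W$-invariant and increasing in $n$, and they cover the unit tangent bundle. As $W$ acts cocompactly, one of them is the whole bundle. Fix the corresponding $n$.

The upward vertical ray from $(v,2h)$ then crosses a wall at a point $(v,t')$ with $2h\le t'\le 2e^nh$, at an angle $\theta>1/n$. This wall is a semicircle of radius $R=t'/\sin\theta$, and we may take $A=2e^n/\sin(1/n)$.
\end{proof}

\section{Admissible sequences and regular maps}\label{sec:adm}

The \textbf{scale function} of an increasing $C^1$-diffeomorphism $Y:\R\to\R$ is $r=1/Y'$.

\begin{definition}\label{def:adm}
Let $C\ge2$. A sequence $Y_0,\dots,Y_T$ of increasing $C^1$-diffeomorphisms of $\R$, with bounded scale functions $r_0,\dots,r_T$, is \textbf{$C$-admissible} if:
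\begin{enumerate}[(i)]
\item each $r_x$ is $C$-Lipschitz;
\item $|Y_{x+1}-Y_x|\le C$ and $C^{-1}\le r_{x+1}/r_x\le C$ on $\R$, for $0\le x<T$;
\item for every $v\in\R$ and every integer interval $U\subseteq[0,T]$,
\[
\sum_{x\in U}r_x(v)^5\le C\max_{x\in U}r_x(v)^5 .
\]
\end{enumerate}
\end{definition}

We refer to the indices $x$ as \textbf{times}. Condition (iii) will be used only through the following immediate consequence.

\begin{remark}\label{rem:count}
Let $B,M>0$. If $r_x(v)\le BM$ for all $x$ in an integer interval $U$, then at most $CB^5$ times $x\in U$ satisfy $r_x(v)\ge M$.
\end{remark}

Given a $C$-admissible sequence, define $g:\{0,\dots,T\}\times\R\to\Hy$ by
\begin{equation}\label{eq:g}
g(x,y)=(v,r_x(v)),\qquad\text{where } v=Y_x^{-1}(y).
\end{equation}
Thus $g(x,\cdot)$ parametrizes the graph of $r_x$.

\begin{lemma}\label{lem:g}
For all $x,y,y'$ we have $d(g(x,y),g(x,y'))\le(1+C)|y-y'|$, and for $x<T$ we have $d(g(x,y),g(x+1,y))\le\log C+C(1+C)$.
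\end{lemma}

\begin{proof}
Along the curve $g(x,\cdot)$ we have $dv/dy=r_x(v)$, so $|dr_x/dy|\le Cr_x(v)$ almost everywhere. Hence its hyperbolic speed is at most $1+C$.

Next, let $v=Y_x^{-1}(y)$. By (ii), the point $g(x,y)$ is at distance at most $\log C$ from $(v,r_{x+1}(v))=g(x+1,Y_{x+1}(v))$, and $|Y_{x+1}(v)-y|\le C$. It remains to apply the first estimate.
\end{proof}

Now we lift $g$ to the graph product.

\begin{proposition}\label{prop:lift}
For every $C\geq 2$ there are constants $q_0,L,N$, depending only on $C$ and $p$, such that the following holds. If there is a $C$-admissible sequence $Y_0,\dots,Y_T$ and $q\ge q_0$, then there is an $L$-Lipschitz map
\[
f:\{0,\dots,T\}\times\Z\to\G_q
\]
whose fibres have at most $N$ points.
\end{proposition}

\begin{proof}
Put $B=A+C(1+2A)$ and $q_0=\lceil CB^5\rceil+2$. Let $r_*$ be a common upper bound for the functions $r_x$. Choose the base chamber $c_0$ so that it contains a point with second coordinate greater than $2Ar_*$. For each $z\in\{0,\dots,T\}\times\Z$ choose a chamber $c(z)$ containing $g(z)$.

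\medskip
\emph{The labels.} Let $D$ be a half-disc with centre $o$ and radius $R$. Call a time $x$ \emph{$D$-active} if the graph of $r_x$ meets $D$. Using Definition~\ref{def:adm}(i) we see that
\begin{align}
x\text{ is $D$-active}&\ \Longrightarrow\ r_x(v)\le R+C(|v-o|+R)\ \text{ for all }v\in\R,\label{eq:active}\\
x\text{ is not $D$-active}&\ \Longrightarrow\ r_x(o)>R.\label{eq:inactive}
\end{align}
A \emph{$D$-run} is a maximal integer interval of $D$-active times. Number the $D$-runs $1,2,\dots$ in their natural order. If $x$ lies in the $n$-th run, let $\lambda_x(D)\in\{1,\dots,q-1\}$ be congruent to $n$ modulo $q-1$. If $x$ is not $D$-active, or if $D$ is a half-plane which is not a half-disc, let $\lambda_x(D)=1$. Define
\[
f(z)=\big[c(z),\,\lambda_x|_{\cH(c(z))}\big],\qquad z=(x,y).
\]

\emph{The map is Lipschitz.} Let $z=(x,y)$ and $z'=(x',y')$ be adjacent. By Lemma~\ref{lem:g}, $\delta(c(z),c(z'))\le L$ for a constant $L$ depending only on $C$ and $p$. If a half-disc $D$ contains both chambers, then $x$ and $x'$ are both $D$-active. Since $|x-x'|\le1$, they lie in the same run, so $\lambda_x(D)=\lambda_{x'}(D)$. Lemma~\ref{lem:labels}(ii) gives $d(f(z),f(z'))\le L$.

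\medskip
\emph{The times of a fibre lie in one run.} Let $Z$ be a non-empty fibre of $f$, and let $X$ be the set of first coordinates of its points. By Lemma~\ref{lem:labels}(i), all $z\in Z$ have the same chamber $c=c(z)$. Moreover, for each $D\in\cH(c)$, the label $\lambda_x(D)$ is the same for all $x\in X$.

Fix a point $(v_0,t_0)\in g(Z)$ and let $k_1\ge0$ be least with $2^{k_1}t_0\ge r_*$. Since $t_0\le r_*$, we have $2^{k_1}t_0\le2r_*$. For $0\le k\le k_1$, Lemma~\ref{lem:disc} provides a half-disc $D_k$ with centre $o_k$ and radius $R_k$, containing $(v_0,t_0)$ in its interior, with
\[
2^{k+1}t_0\le R_k\le A2^kt_0 .
\]
In particular $|o_k-v_0|\le R_k$, and $R_{k+1}\le AR_k$ for $k<k_1$. Each $D_k$ contains $c$. It does not contain $c_0$, because $R_k\le2Ar_*$. Thus $D_k\in\cH(c)$, and all times in $X$ are $D_k$-active.

We claim that $X$ lies in a single $D_k$-run for every $k$, and argue by downward induction. Since $R_{k_1}\ge r_*$, all times are $D_{k_1}$-active by \eqref{eq:inactive}. Suppose that $X$ lies in the $D_{k+1}$-run $U$. For $x\in U$, \eqref{eq:active} gives
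\[
r_x(o_k)\le R_{k+1}+C(R_k+2R_{k+1})\le BR_k .
\]
By \eqref{eq:inactive} and Remark~\ref{rem:count}, at most $CB^5$ times in $U$ fail to be $D_k$-active. So $U$ meets at most $CB^5+1\le q-1$ of the $D_k$-runs. These have consecutive numbers, and hence distinct labels. As $\lambda_x(D_k)$ is constant on $X$, the claim follows.

\medskip
\emph{The size of a fibre.} Let $U$ be the $D_0$-run containing $X$. Since chambers have a fixed diameter, there is a constant $E\geq 1$, depending only on $p$, such that every $(v,t)\in c$ satisfies
\[
|v-v_0|\le Et_0\qquad\text{and}\qquad t\ge t_0/E.
\]
Divide $[v_0-Et_0,v_0+Et_0]$ into $\lceil 8CE^2\rceil$ closed intervals of length at most $t_0/(4CE)$. Fix one of them, $J$, and a point $v_J\in J$. It suffices to bound the number of $(x,y)\in Z$ with $Y_x^{-1}(y)\in J$.

For such a point, $r_x\ge t_0/E$ somewhere on $J$, so $r_x\ge t_0/(2E)$ on all of $J$. Hence $Y_x(J)$ has length at most $1/(2C)<1$, and the integer $y$ is determined by $x$. On the other hand, \eqref{eq:active} shows that
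\[
r_{x'}(v_J)\le R_0+C(Et_0+2R_0)\le\big(A+C(E+2A)\big)t_0\qquad\text{for all }x'\in U.
\]
By Remark~\ref{rem:count}, the number of $x\in U$ with $r_x(v_J)\ge t_0/(2E)$ is bounded in terms of $A$, $C$ and $E$. This completes the proof.
\end{proof}

\section{Pinching maps and long admissible sequences}\label{sec:pinch}

Let $\varphi:\R\to[0,1]$ be the $1$-periodic function which equals $1$ on $[0,\frac12]$, equals $0$ on $[\frac58,\frac78]$, and is affine on the two remaining subintervals of $[0,1]$. It is $8$-Lipschitz. For an integer $\ell\ge2$ and $\e\in\{0,1\}$ set
\[
m^\e_\ell(v)=1+\ell\,\varphi\Big(\frac v\ell+\frac\e2\Big)^2 .
\]
Let $\alpha_\ell$ be the constant for which the $\ell$-periodic function $\alpha_\ell/m^\e_\ell$ has mean $1$. Since $\varphi$ vanishes on a quarter of its period, $1\le\alpha_\ell\le4$.

\begin{definition}
For an integer $1\le w\le\ell$, the \textbf{pinching map} $Y^\e_{\ell,w}:\R\to\R$ is given by
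\[
Y^\e_{\ell,w}(v)=\int_0^v\Big(\frac w\ell+\Big(1-\frac w\ell\Big)\frac{\alpha_\ell}{m^\e_\ell(u)}\Big)\,du .
\]
Its scale function is denoted by $\rho^\e_{\ell,w}$.
\end{definition}

The integrand is positive, continuous and periodic, so $Y^\e_{\ell,w}$ is an increasing $C^1$-diffeomorphism. Notice that $Y^\e_{\ell,\ell}$ is the identity.

\begin{lemma}\label{lem:pinch}
Omitting the indices $\ell$ and $\e$, we have:
\begin{enumerate}[(i)]
\item $|Y_{w+1}-Y_w|\le1$ and $\frac14\le\rho_{w+1}/\rho_w\le4$, for $w<\ell$;
\item $\rho_w\le\ell/w$, and $\frac15\min(\ell/w,m)\le\rho_w\le2\min(\ell/w,m)$;
\item $\rho_w$ is $200\,w^{-1/2}$-Lipschitz.
\end{enumerate}
Furthermore, for each $v$ there is an $\e$ with $\rho^\e_{\ell,1}(v)\ge\ell/5$.
\end{lemma}

\begin{proof}
We have $Y_{w+1}(v)-Y_w(v)=\ell^{-1}\big(v-\int_0^v\alpha_\ell/m\big)$. The expression in brackets is $\ell$-periodic, and for $v\in[0,\ell]$ both of its terms lie in $[0,\ell]$. This gives the first part of (i). The second part holds because $|Y'_{w+1}-Y'_w|\le3/\ell$, while both derivatives are at least $1/\ell$.

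Treating the cases $w\le\ell/2$ and $w>\ell/2$ separately, we obtain
\begin{equation}\label{eq:density}
\max\Big(\frac w\ell,\frac1{2m}\Big)\le Y_w'\le\frac w\ell+\frac4m ,
\end{equation}
which implies (ii).

Since $\varphi\le(m/\ell)^{1/2}$, we have $|m'|\le16(m/\ell)^{1/2}$ almost everywhere. Hence, by \eqref{eq:density},
\[
|Y_w''|\le64\,\ell^{-1/2}m^{-3/2}\le200\,\ell^{-1/2}(Y_w')^{3/2}.
\]
Therefore $|\rho_w'|=|Y_w''|/(Y_w')^2\le200\,(\ell Y_w')^{-1/2}\le200\,w^{-1/2}$, proving (iii).

Finally, for each $v$ there is an $\e$ with $m^\e_\ell(v)=1+\ell$, and the last assertion follows from (ii).
\end{proof}

For a positive integer $w$, let $\nu(w)$ be the largest $i$ such that $16^i$ divides $w$. Then
\begin{equation}\label{eq:nu}
2^{\nu(w)}\le w^{1/4}.
\end{equation}
If $j\ge1$ and $w\le2^j$, then $\nu(w)<j$ and $16^{\nu(w)}$ divides $2^j$.

\begin{definition}\label{def:Pi}
We define finite sequences $\Pi_j$ of diffeomorphisms of $\R$ by induction on $j\geq 0$. The sequence $\Pi_0$ has one term, the identity. Let $j\ge1$ and $\ell=2^j$. For $\e\in\{0,1\}$ and $1\le w\le\ell$, the \textbf{block} $(\e,w)$ is the sequence
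\[
Y\circ Y^\e_{\ell,w},\qquad\text{where $Y$ runs through }\Pi_{\nu(w)} .
\]
The sequence $\Pi_j$ is the concatenation of the $4\ell$ blocks
\[
(0,\ell),\dots,(0,1),\quad(0,1),\dots,(0,\ell),\quad(1,\ell),\dots,(1,1),\quad(1,1),\dots,(1,\ell).
\]
These four groups of blocks are called \textbf{sweeps}. The first and third are descending, and the other two are ascending.
\end{definition}

If $r$ is the scale function of $Y$, then by the chain rule that of $Y\circ Y^\e_{\ell,w}$ is
\begin{equation}\label{eq:chain}
v\longmapsto\rho^\e_{\ell,w}(v)\cdot r\big(Y^\e_{\ell,w}(v)\big).
\end{equation}
So for a fixed $v$, the values of the scale functions along a block are those along $\Pi_{\nu(w)}$, taken at one other point and multiplied by one constant.

\begin{lemma}\label{lem:Pi}
Write $\Pi_j=(Y_x)_x$, with scale functions $r_x$. Then:
\begin{enumerate}[(i)]
\item the first and last terms are the identity, $|Y_{x+1}-Y_x|\le1$, and $\frac14\le r_{x+1}/r_x\le4$;
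\item $2^j/5\le\max_x r_x(v)\le2^j$ for every $v$;
\item each $r_x$ is $400$-Lipschitz;
\item $\sum_x r_x(v)^5\le16\cdot2^{5j}$ for every $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $\ell=2^j$.

(i) The block $(\e,w)$ begins and ends with $Y^\e_{\ell,w}$. Inside a block the estimates follow from the induction hypothesis and \eqref{eq:chain}. When passing from one block to the next, the two terms are either equal or are compared in Lemma~\ref{lem:pinch}(i).

(ii) On the block $(\e,w)$ we have $r_x\le(\ell/w)2^{\nu(w)}\le\ell$. The block $(\e,1)$ has the single term $Y^\e_{\ell,1}$, so the lower bound is the last assertion of Lemma~\ref{lem:pinch}.

(iii) We prove that the Lipschitz constants in $\Pi_j$ are at most $200\sum_{i<j}2^{-i}$. Put $i=\nu(w)<j$. Since $\rho^\e_{\ell,w}\cdot(Y^\e_{\ell,w})'=1$, the derivative of \eqref{eq:chain} is almost everywhere
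\[
(\rho^\e_{\ell,w})'\cdot(r\circ Y^\e_{\ell,w})+r'\circ Y^\e_{\ell,w}.
\]
By (ii) and Lemma~\ref{lem:pinch}(iii), the first summand has absolute value at most $200\,w^{-1/2}2^i\le200\cdot2^{-i}$. By induction, the second has absolute value at most $200\sum_{i'<i}2^{-i'}$.

(iv) Let $\sigma_j=2^{-5j}\sup_v\sum_xr_x(v)^5$, so that $\sigma_0=1$. Writing $w=16^iu$ with $i=\nu(w)$, we get
\[
\sigma_j\le4\sum_{w=1}^{\ell}\sigma_{\nu(w)}\Big(\frac{2^{\nu(w)}}{w}\Big)^5
\le4\sum_{i<j}\sigma_i2^{-15i}\sum_{u\ge1}u^{-5}\le8\,(1+16\cdot2^{-14})\le16. \qedhere
\]
\end{proof}

It remains to verify condition (iii) of Definition~\ref{def:adm}. For this purpose we need an elementary estimate.

\begin{lemma}\label{lem:arith}
There is an absolute constant $C_0$ with the following property. Let $\ell,m>0$ and $b_w=\min(\ell/w,m)\,2^{\nu(w)}$. Then every integer interval $I\subseteq[1,\infty)$ satisfies
\[
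\sum_{w\in I}b_w^5\le C_0\max_{w\in I}b_w^5 .
\]
\end{lemma}

\begin{proof}
Let $n=\max_I\nu$. Then $I$ contains no multiple of $16^{n+1}$, so it contains at most $16^{n+1-i}$ multiples of $16^i$ for $i\le n$. Hence
\begin{equation}\label{eq:ruler}
\sum_{w\in I}2^{5\nu(w)}\le\sum_{i\le n}16^{n+1-i}\,32^i\le32\max_{w\in I}2^{5\nu(w)} .
\end{equation}
This deals with the part of $I$ on which $w\le\ell/m$. Thus we may assume that $b_w=\ell\,2^{\nu(w)}/w$ on $I$. Let $w_1=\min I$.

If $I\subseteq[w_1,16w_1)$, then \eqref{eq:ruler} gives the inequality with the constant $32\cdot16^5$. Otherwise $I$ contains a power of $16$ lying in $[w_1,16w_1)$, and therefore $\max_Ib_w\ge\ell w_1^{-3/4}/8$. Applying \eqref{eq:ruler} and \eqref{eq:nu} on each of the intervals $[2^kw_1,2^{k+1}w_1)$, we obtain
\[
\sum_{w\in I}b_w^5\le\sum_{k\ge0}32\Big(\frac{\ell}{2^kw_1}\Big)^5(2^{k+1}w_1)^{5/4}
=32\cdot 2^{5/4}\big(\ell w_1^{-3/4}\big)^5\sum_{k\ge0}2^{-15k/4},
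\]
as desired.
\end{proof}

\begin{proposition}\label{prop:adm}
There is an absolute constant $C$ such that every $\Pi_j$ is $C$-admissible.
\end{proposition}

\begin{proof}
In view of Lemma~\ref{lem:Pi}, only Definition~\ref{def:adm}(iii) has to be checked. Fix $j\ge1$, $\ell=2^j$ and $v\in\R$. For an integer interval $U$ of times, put
\[
S(U)=\sum_{x\in U}r_x(v)^5,\qquad M(U)=\max_{x\in U}r_x(v).
\]
Define the \emph{height} of a block $\beta=(\e,w)$ to be $h(\beta)=\rho^\e_{\ell,w}(v)\,2^{\nu(w)}$. By \eqref{eq:chain} and Lemma~\ref{lem:Pi},
\begin{equation}\label{eq:block}
M(\beta)\ge h(\beta)/5,\qquad S(\beta)\le16\,h(\beta)^5 .
\end{equation}
Moreover, Lemma~\ref{lem:pinch}(ii) gives
\begin{equation}\label{eq:height}
b_w/5\le h(\beta)\le2b_w,\qquad\text{where }b_w=\min\big(\ell/w,\,m^\e_\ell(v)\big)\,2^{\nu(w)} .
\end{equation}

\emph{Unions of blocks.} Suppose that $U$ is a union of consecutive blocks. Applying Lemma~\ref{lem:arith} in each of the four sweeps, together with \eqref{eq:block} and \eqref{eq:height}, we get $S(U)\le C_1M(U)^5$ for an absolute constant $C_1\ge1$.

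\medskip
\emph{Terminal and initial segments.} Let $C_2=C_1+16\cdot100^5$. We show by induction on $j$, for all $v$ simultaneously, that $S(U)\le C_2M(U)^5$ for every terminal segment $U$ of $\Pi_j$. This is clear for $\Pi_0$. If $U$ lies in the last block, it follows from \eqref{eq:chain} and the induction hypothesis.

Otherwise, let $\beta=(\e,w)$ be the first block which meets $U$. We claim that some later block $\beta'$ has $h(\beta')\ge h(\beta)/20$. There are three cases.
\begin{itemize}
\item If $\beta$ is in a descending sweep, the same block occurs in the next sweep.
\item If $\beta$ is in an ascending sweep and $w<\ell$, put $w'=w+16^{\nu(w)}$. Then $w'\le\ell$, because $16^{\nu(w)}$ divides both $w$ and $\ell$. Also $w'\le2w$ and $\nu(w')\ge\nu(w)$. Hence $b_{w'}\ge b_w/2$, and by \eqref{eq:height} we can take $\beta'=(\e,w')$.
\item If $\beta$ is in an ascending sweep and $w=\ell$, then $\e=0$, as $\beta$ is not the last block. The next block $(1,\ell)$ has the same height.
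\end{itemize}
Since $\beta'\subseteq U$, we have $M(U)\ge h(\beta)/100$. Therefore $S(U\cap\beta)\le16\cdot100^5M(U)^5$. The rest of $U$ is a union of consecutive blocks, and the required bound follows.

Read backwards, the list of blocks is the same list with the two values of $\e$ exchanged. So the same argument gives $S(U)\le C_2M(U)^5$ for initial segments.

\medskip
\emph{Arbitrary intervals.} Finally, we show by induction on $j$ that $S(U)\le(C_1+2C_2)M(U)^5$ for every $U$. If $U$ lies in a single block, we use \eqref{eq:chain} and the induction hypothesis. Otherwise $U$ consists of a terminal segment of a block, a possibly empty union of consecutive blocks, and an initial segment of a block. By \eqref{eq:chain}, the bounds already proved apply to these three parts, and we add them.
\end{proof}

Now we have the necessary tools to obtain the regular map.

\begin{theorem}\label{thm:regular}
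For every $p\ge5$ there is $q_0$ such that, for all $q\ge q_0$, there exists a regular map $\Z^2\to\G_q$.
\end{theorem}

\begin{proof}
Let $C$ be given by Proposition~\ref{prop:adm}, let $q_0,L,N$ be given by Proposition~\ref{prop:lift}, and fix $q\geq q_0$. For $j\geq1$ the sequence $\Pi_j$ has at least $2^{j+2}$ terms. After shifting time and translating on the left in $\G_q$, we thus obtain $L$-Lipschitz maps
\[
f_j:\{-2^j,\dots,2^j\}\times\Z\to\G_q,\qquad f_j(0,0)=1,
\]
whose fibres have at most $N$ points. Balls in $\G_q$ are finite, so along a subsequence $f_j(z)$ is eventually constant for each $z\in\Z^2$. The limit is $L$-Lipschitz and its fibres have at most $N$ points.
\end{proof}

\section{Translation-like actions}\label{sec:actions}

A metric space is \textbf{UDBG} if the distances between distinct points are bounded away from zero and, for each radius, the balls have uniformly bounded cardinality. We use Whyte's theorem \cite[Theorem 2]{Why} in the following form: a UDBG space which is quasi-isometric to a non-amenable finitely generated group is bilipschitz equivalent to it.

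Fix $q,k\ge2$. By Theorem~\ref{thm:normal}, the assignment $a_i\mapsto a_i^k$ identifies $\G_q$ with the subgroup $\Lambda$ of $\G_{kq}$ formed by the elements whose reduced words have all exponents divisible by $k$. A syllable of a reduced word is \textbf{terminal} (respectively, \textbf{initial}) if swaps can move it to the end (respectively, the beginning). The terminal syllables depend only on the element represented. Their indices are distinct and pairwise adjacent in $\Z/p$, so there are at most two of them.

\begin{lemma}\label{lem:net}
Let $\Omega\subseteq\G_{kq}$ be the set of elements all of whose terminal syllables have exponent $1$. Then every element of $\G_{kq}$ is at distance at most $2$ from $\Omega$, and $\Omega$ meets each coset $\gamma\Lambda$ at most once.
\end{lemma}

\begin{proof}
For the first assertion, replace the exponents of the terminal syllables by $1$.

For the second, let $\gamma\in\Omega$ and $1\ne\eta\in\Lambda$. We must show that $\gamma\eta\notin\Omega$. Let $J$ be the set of indices of the terminal syllables of $\gamma$, and let $\Lambda_J=\langle a_i^k:i\in J\rangle$. Write $\eta=\eta_1\eta_2$, where $\eta_1\in\Lambda_J$ and $\eta_2$ has the fewest syllables among the elements of $\Lambda_J\eta$. Then no initial syllable of $\eta_2$ has its index in $J$.

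A reduced word for $\gamma\eta_1$ is obtained from one for $\gamma$ by adding multiples of $k$ to the terminal exponents, which remain non-zero. Its concatenation with a reduced word for $\eta_2$ is reduced, since no terminal syllable of the first word has the same index as an initial syllable of the second. If $\eta_2\ne1$, then $\gamma\eta$ has a terminal syllable with exponent divisible by $k$. If $\eta_2=1$, then $\eta_1\neq1$, and some terminal exponent of $\gamma\eta$ differs from $1$. In both cases $\gamma\eta\notin\Omega$.
\end{proof}

The last step of the next proof is the one used by Cohen in \cite{Coh}.

\begin{proposition}\label{prop:spread}
Let $G$ be a finitely generated group which admits a regular map into $\G_q$, and let $k\ge2$. Then $G$ acts translation-like on every finitely generated group $H$ quasi-isometric to $\G_{kq}$.
\end{proposition}

\begin{proof}
We may view the given map as a regular map $f:G\to\G_{kq}$ with values in $\Lambda$ and with $f(1)=1$. Define
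\[
F:X=\Omega\times G\to\G_{kq},\qquad F(\gamma,z)=\gamma f(z).
\]
By Lemma~\ref{lem:net}, the fibres of $F$ have uniformly bounded cardinality, and every element of $\G_{kq}$ is within distance $2$ of the image. Declare the distance between distinct points $\xi,\xi'\in X$ to be $1+d(F(\xi),F(\xi'))$. Then $X$ is a UDBG space and $F$ is a quasi-isometry.

The formula $u\cdot(\gamma,z)=(\gamma,zu^{-1})$ defines a free action of $G$ on $X$. Since $f$ is Lipschitz, each $u\in G$ moves the points of $X$ by a bounded distance. The group $H$ is non-amenable, so Whyte's theorem gives a bilipschitz bijection $X\to H$. We transport the action along it.
\end{proof}

Combining Theorem~\ref{thm:regular} and Proposition~\ref{prop:spread}, and recalling that the subgroup in \eqref{eq:K} has finite index, we arrive at our main result.

\begin{theorem}\label{thm:action}
Let $p\ge5$, let $q\ge q_0$ be as in Theorem~\ref{thm:regular}, and let $k\ge2$. Then $\Z^2$ acts translation-like on every finitely generated group quasi-isometric to $\G_{kq}$. In particular, it acts translation-like on the torsion-free hyperbolic group $K_{kq}$, which is the fundamental group of a finite locally $\mathrm{CAT}(-1)$ complex of dimension two.
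\end{theorem}

Passing to an orbit map, we obtain the answer to the question of Kropholler and Pengitore.

\begin{corollary}\label{cor:KP}
There is an injective Lipschitz map from the finitely presented non-hyperbolic group $\Z^2$ into a hyperbolic group of geometric dimension two.
\end{corollary}

By \cite{KP}, there is no coarse embedding between these two groups. Thus the existence of a translation-like action does not imply that of a coarse embedding, even for groups with finite two-dimensional classifying spaces.

\begin{example}
The Baumslag--Solitar group $BS(m,n)$, with $mn\neq0$, acts translation-like on some hyperbolic group of geometric dimension two if and only if $|m|=|n|=1$. Indeed, if $|m|=|n|=1$, then it is quasi-isometric to $\Z^2$, so Theorem~\ref{thm:regular} and Proposition~\ref{prop:spread} apply. In the remaining cases it is not virtually abelian, and by \cite{HMT} it has no regular map into any hyperbolic group.
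\end{example}

\begin{remark}
Dimension two is the least possible, since $\Z^2$ has no regular map into a free group \cite{BST}. Some lower bound on $q$ is necessary as well: the separation profiles computed in \cite{HMT} show that a regular map $\Z^2\to\G_q$ can exist only if the boundary of $\G_q$ has conformal dimension at least $2$. We have made no attempt to optimize $q_0$. Our construction uses the freedom to label all the half-planes independently, and it does not decide the particular cases of one-relator groups and random groups mentioned in \cite{Coh}.
\end{remark}

\end{document}
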